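\documentclass[pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\begin{document}

\title{\textbf{Concurrence and purity thresholds of steerability for two-qubit states}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steering requires entanglement, but an entangled state need not be steerable. How much concurrence $C$, at a given purity $P$, forces a two-qubit state to be steerable? The known criterion $C^2+P>1$ guarantees steering for $C>2/3$. In this work, we find the optimal concurrence--purity criterion for three measurements, whose concurrence threshold is exactly $1/\sqrt3$. For arbitrary projective measurements, we prove that every state with $C>0.37$ is two-way steerable, and that this constant cannot be lowered to $0.334$. We also prove that $C^2\max\{3,\ln(1/C)\}+P>1$ implies two-way steering. A local hidden state model for all generalized measurements shows that this criterion is asymptotically exact. As $C\to0$, the least mixedness $1-P$ that prevents steering is $[1+o(1)]C^2\ln(1/C)$ for one direction, and twice as much for both directions.
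\end{abstract}
\maketitle

\section{Introduction}

Steering goes back to Schr\"odinger's reply of 1935 to the Einstein-Podolsky-Rosen argument \cite{Sch}. By choosing a measurement on her half of an entangled pair, Alice selects the ensemble into which Bob's half is prepared. Wiseman \textit{et al.} \cite{WJD} made this precise: a state is steerable if no local hidden state (LHS) model reproduces these ensembles. Entanglement does not suffice. The Werner state with concurrence $C=1/4$ has an LHS model for projective measurements \cite{Werner,WJD}, and even for all positive operator-valued measures (POVMs) \cite{ZC,Renner}.

Enough entanglement does suffice for two qubits. Every state with $C>1/\sqrt2$ violates a Bell inequality and is steerable with two measurements \cite{VW,Quan}. Fan \textit{et al.} \cite{Fan} bounded the violation of the three-setting Cavalcanti-Jones-Wiseman-Reid (CJWR) inequality \cite{CJWR,CA} by the concurrence and the purity $P=\Tr\rho^2$. They concluded that a state is steerable if
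\begin{align}
C^2+P>1. \label{old}
\end{align}
Since $P\ge C^2+(1-C)^2$ for $C\ge2/3$ \cite{MEMS}, this covers all states with $C>2/3$, which is the lowest general threshold that we know of. Paul and Mukherjee \cite{PM} found the same threshold for reductions of pure three-qubit states. More is known for special classes. States with maximally mixed marginals have an exact criterion \cite{Jevtic,NV} and are steerable for $C>1/4$ \cite{FanT}. An entangled state is also steerable if it has rank two \cite{ZhangChen} or a pure conditional state \cite{SB1}. Nguyen \textit{et al.} \cite{NNG} gave a geometric characterization that can be evaluated numerically for an individual state. Recently, Song and Bae \cite{SB2} described how local filters set the direction of steering.

The bound on the CJWR violation in Ref.~\cite{Fan} is attained, but a state can be steerable without violating that inequality. This leaves two questions. How entangled can an unsteerable state be? And how pure can it be at a given concurrence? We answer both exactly for three measurements. For arbitrarily many projective measurements, we confine the answer to the first between $0.334$ and $0.37$. We answer the second asymptotically for small concurrence, for POVMs as well.

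The paper proceeds as follows. Section II collects the facts that we use. Section III treats a family of amplitude-damped states and then proves three criteria for general states. Section IV constructs LHS models for a family of X states, which limit any further improvement. Section V concludes.

\section{Preliminaries}

Let $\rho$ be a two-qubit state and $\tilde\rho=(\sigma_y\otimes\sigma_y)\rho^*(\sigma_y\otimes\sigma_y)$. Let $\lambda_1\ge\dots\ge\lambda_4$ be the square roots of the eigenvalues of $\rho\tilde\rho$. The concurrence is \cite{Wootters}
\begin{align}
C=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\}.
\end{align}
It is convex and continuous in $\rho$. We write $\Lambda=\sum_i\lambda_i$ and $R=\Tr\rho\tilde\rho=\sum_i\lambda_i^2$. Let $a$ and $b$ be the lengths of the Bloch vectors of Alice and Bob, and put $\tau_A=4\det\rho_A=1-a^2$ and $\tau_B=4\det\rho_B=1-b^2$. With $T_{mn}=\Tr(\rho\,\sigma_m\otimes\sigma_n)$ and $F^2=\sum_{mn}T_{mn}^2$, the Pauli expansion of $\rho$ gives
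\begin{align}
4R&=\tau_A+\tau_B+F^2-1, \label{RF}\\
2(1-P)&=\tau_A+\tau_B-2R. \label{RP}
\end{align}

We use two further results on concurrence. The first is the normal form \cite{VDD}. If $\rho$ has full rank, there are $2\times2$ matrices $A$ and $B$ of determinant one such that
\begin{align}
\chi=(A\otimes B)\rho(A\otimes B)^\dag \label{normal}
\end{align}
is diagonal in the Bell basis. Local filters of determinant one preserve the $\lambda_i$, and $\tilde\chi=\chi$. Hence the $\lambda_i$ are the eigenvalues of the unnormalized operator $\chi$. The second is the bound $C^2\ge2(P-\Tr\rho_B^2)$ of Mintert and Buchleitner \cite{MB}, that is,
\begin{align}
1-b^2\le C^2+2(1-P). \label{MB}
\end{align}

A set of measurements of Alice has an LHS model if there are a measure $\mu$, qubit states $\omega_\xi$ and response probabilities $p(E|M,\xi)$ such that
\begin{align}
\rho_E:=\Tr_A[(E\otimes I)\rho]=\int p(E|M,\xi)\,\omega_\xi\,d\mu(\xi)
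\end{align}
for every measurement $M$ in the set and every effect $E$ of $M$. We call $\rho$ \emph{3-unsteerable} if every triple of projective measurements has such a model. It is \emph{unsteerable} if the set of all projective measurements has one, and \emph{POVM-unsteerable} if the set of all POVMs has one. These terms refer to the direction from Alice to Bob unless stated otherwise, and we also apply them to unnormalized states.

Each of the three classes is a convex cone that contains the separable states. Each is invariant under local unitaries, and under filters $\rho\mapsto(I\otimes K)\rho(I\otimes K)^\dag$ on Bob's side, because $K$ can be applied to the hidden states \cite{Quintino}. By adding white noise and passing to the limit, we may therefore assume full rank when we prove a continuous inequality for one of these classes.

Let $\vec n_\xi$ be the Bloch vector of $\omega_\xi$. If a model covers Alice's spin measurement along $\vec u$, then for every $\vec v$,
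\begin{align}
\vec u\cdot T\vec v\le\int|\vec n_\xi\cdot\vec v|\,d\mu(\xi). \label{basic}
\end{align}
Apply this to the three pairs of singular vectors of $T$ and add the results, weighted by the singular values. The Cauchy-Schwarz inequality gives $F^2\le F$, which is the CJWR bound $F\le1$ \cite{CJWR,CA}. By Eq.~\eqref{RF}, every 3-unsteerable state thus satisfies
\begin{align}
\Tr\rho\tilde\rho\le\det\rho_A+\det\rho_B. \label{CJWR}
\end{align}
Both sides are quadratic in $\rho$, so no normalization is needed.

\section{Constraint relations between steerability, concurrence and purity}

\subsection{States produced by amplitude damping}

Send Alice's half of $\sqrt{1-3q/2}\,\ket{00}+\sqrt{3q/2}\,\ket{11}$, where $0\le q\le1/3$, through an amplitude damping channel with decay probability $2/3$. The output is
\begin{align}
\rho_q&=\proj{\psi_q}+q\proj{01},\nonumber\\
\ket{\psi_q}&=\sqrt{1-3q/2}\,\ket{00}+\sqrt{q/2}\,\ket{11}.
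\end{align}
For this state,
\begin{align}
C^2=2q-3q^2,\quad b=1-3q,\quad 1-P=C^2+q^2. \label{AD}
\end{align}
Now consider the state of four qubits $A_1A_2A_3B$ given by
\begin{align}
&\sqrt{1-3q/2}\,\ket{000}\ket0\nonumber\\
&\quad+\sqrt{q/2}\,(\ket{100}+\ket{010}+\ket{001})\ket1.
\end{align}
Its reduction to each pair $A_jB$ is $\rho_q$. Given three POVMs, perform the $j$th on $A_j$. The list of outcomes is then a hidden variable, and Bob's conditional state is the hidden state. This is the extension argument of Ref.~\cite{TDS}. Hence Alice cannot steer $\rho_q$ with any three POVMs. We show next that these states are extremal.

\subsection{General states and three measurements}

\textit{Theorem 1.} Every 3-unsteerable two-qubit state satisfies
\begin{align}
3C^2&\le1-b^2, \label{T1a}\\
1-P&\ge C^2+\tfrac19\Big(1-\sqrt{1-3C^2}\Big)^2. \label{T1b}
\end{align}
For each $0\le C\le1/\sqrt3$, both are equalities for a state that Alice cannot steer with any three POVMs.

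In particular, a state with $C>1/\sqrt3$, or one that violates Eq.~\eqref{T1b}, is steerable in both directions with three projective measurements. No three-measurement criterion of the form $1-P<f(C)$ detects more states.

\textit{Proof of theorem 1.} The equality statement follows from Eq.~\eqref{AD}. For the inequalities, let $\rho$ have full rank and $C>0$. Put
\begin{align}
\ell&=\lambda_2+\lambda_3+\lambda_4,\qquad \Delta=R-C^2,\nonumber\\
\kappa&=\lambda_2\lambda_3+\lambda_2\lambda_4+\lambda_3\lambda_4.
\end{align}
We have $R=(C+\ell)^2+\ell^2-2\kappa$, $\Lambda=C+2\ell$ and $\ell^2\ge3\kappa$. Therefore
\begin{align}
\Delta\ge4\kappa\ge0,\qquad \Lambda^2=C^2+2\Delta+4\kappa. \label{Delta}
\end{align}

Apply only Bob's filter from Eq.~\eqref{normal}. The operator $\rho'=(I\otimes B)\rho(I\otimes B)^\dag$ is 3-unsteerable, and it has the same $R$ and the same $\det\rho_B$ as $\rho$. Moreover, $A\rho'_AA^\dag=\chi_A=\Lambda I/2$, so $4\det\rho'_A=\Lambda^2$. Equation \eqref{CJWR} for $\rho'$ now reads
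\begin{align}
\tau_B\ge4R-\Lambda^2=3C^2+2\Delta-4\kappa. \label{tauB}
\end{align}
With Eq.~\eqref{Delta}, this proves Eq.~\eqref{T1a}.

Let $q=(1-\sqrt{1-3C^2})/3$ and $m=2-3q$. Then $C^2=mq$, $m(2-m)=3C^2$ and $m\ge1$, and Eq.~\eqref{T1a} says that $1+b\le m$. Equations \eqref{RP} and \eqref{tauB} give $2(1-P)\ge C^2+\tau_A-4\kappa$. Since $C^2+2q^2=q(2-q)$, Eq.~\eqref{T1b} will follow from
\begin{align}
\tau_A-4\kappa\ge q(2-q). \label{goal}
\end{align}

Suppose first that $\Delta\ge C^2$. The number $\Lambda=\|\sqrt\rho\sqrt{\tilde\rho}\|_1$ is a fidelity, so it cannot decrease when Bob's qubit is traced out. This gives $\Lambda\le2\sqrt{\det\rho_A}$. By Eq.~\eqref{Delta}, $\tau_A-4\kappa\ge C^2+2\Delta\ge3C^2\ge2q$, as required.

For $\Delta<C^2$ we use the bound
\begin{align}
R\le(1-a)(1+b), \label{Rab}
\end{align}
which is a form of a constraint of Morelli \textit{et al.} \cite{Morelli}. To verify it, write $\rho=\sum_j\proj{\phi_j}$ with $\ket{\phi_j}=\ket0\ket{x_j}+\ket1\ket{y_j}$, and choose Alice's basis so that $\sum_j\|y_j\|^2=(1-a)/2$. With $N_{jk}=x_j^T\sigma_yy_k$, one has
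\begin{align}
R=\sum_{jk}|N_{jk}+N_{kj}|^2\le4\sum_{jk}|N_{jk}|^2.
\end{align}
As $\sum_j\proj{x_j}\le\rho_B\le(1+b)I/2$, the last sum is at most $(1+b)(1-a)/4$. This proves Eq.~\eqref{Rab}.

It follows that $1-a\ge R/m=q+\Delta/m$. The function $x(2-x)$ increases on $[0,1]$ and equals $\tau_A$ at $x=1-a$. Hence
\begin{align}
\tau_A&\ge q(2-q)+\Delta\,\frac{2m-2C^2-\Delta}{m^2}\nonumber\\
&\ge q(2-q)+\Delta,
\end{align}
where we used $\Delta<C^2$ and $2m-3C^2=m^2$. Since $\Delta\ge4\kappa$, Eq.~\eqref{goal} holds in this case too. \hfill$\square$

\subsection{General states and all projective measurements}

In any local orthonormal bases, write $p_{ij}=\bra{ij}\rho\ket{ij}$ and $z=\operatorname{Re}\bra{00}\rho\ket{11}$, with Alice's index first. Put
\begin{align}
s&=(T_{xx}-T_{yy})/2=2z,\nonumber\\
t&=T_{zz}=p_{00}-p_{01}-p_{10}+p_{11}.
\end{align}
For $\nu>0$, let $J=(\sinh\nu\cosh\nu-\nu)/\sinh^3\nu$ and
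\begin{align}
\alpha&=\int_0^1\frac{2(1-x^2)\,dx}{\sqrt{1+x^2\sinh^2\nu}}=\frac{2\nu}{\sinh\nu}-J,\nonumber\\
\beta&=\int_0^1\frac{2x^2\cosh\nu\,dx}{\sqrt{1+x^2\sinh^2\nu}}=J\cosh\nu. \label{ab}
\end{align}
At $\nu=0$ the integrals are $\alpha=4/3$ and $\beta=2/3$. The next lemma combines the infinite-setting inequality of Jevtic \textit{et al.} \cite{Jevtic} with a filter on Bob's side. Filtered forms of that inequality also occur in Refs.~\cite{NNG,SB2}.

\textit{Lemma.} Every unsteerable state satisfies
\begin{align}
s^2\ln(2/s)\le1-t \label{L1}
\end{align}
if $s>0$, and, for every $\nu\ge0$,
\begin{align}
\alpha^2z^2\le{}&[(1-\beta)p_{00}+(1+\beta)p_{10}]\nonumber\\
&\times[(1-\beta)p_{11}+(1+\beta)p_{01}]. \label{L2}
\end{align}

\textit{Proof of lemma.} Let $f(x)=\sqrt{s^2(1-x^2)+t^2x^2}$. We claim that
\begin{align}
2\int_0^1f(x)\,dx\le1. \label{mean}
\end{align}
This is trivial if $s=t=0$. Otherwise, take $\vec u=(sv_x,-sv_y,tv_z)/f(v_z)$ in Eq.~\eqref{basic} and average over unit vectors $\vec v$. The off-diagonal entries of $T$ cancel, so the left side averages to $\int_0^1f\,dx$. The right side averages to at most $1/2$.

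For $s>0$ we have $(xf)'=2f-s^2/f$. The left side of Eq.~\eqref{mean} is therefore $|t|+s^2\int_0^1dx/f$. Since $f\le\sqrt{s^2+x^2}$, the last integral is at least $\operatorname{arsinh}(1/s)\ge\ln(2/s)$. This proves Eq.~\eqref{L1}.

By the Cauchy-Schwarz inequality,
\begin{align}
f(x)\sqrt{1+x^2\sinh^2\nu}\ge s(1-x^2)+tx^2\cosh\nu,
\end{align}
so Eq.~\eqref{mean} implies $\alpha s+\beta t\le\Tr\rho$. Applying this after Bob's filter $\diag(1,k)$ gives
\begin{align}
2k\alpha z\le{}&(1-\beta)p_{00}+(1+\beta)p_{10}\nonumber\\
&+k^2[(1-\beta)p_{11}+(1+\beta)p_{01}]
\end{align}
for every real $k$. Equation \eqref{L2} is the discriminant condition for this quadratic inequality. \hfill$\square$

\textit{Theorem 2.} Every unsteerable two-qubit state satisfies
\begin{align}
C\le0.37\sqrt{1-b^2}. \label{T2}
\end{align}
In particular, every state with $C>0.37$ is two-way steerable with projective measurements.

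\textit{Proof of theorem 2.} Let $\rho$ have full rank and $C>0$. Bob's filter $(2\rho_B)^{-1/2}$ produces a normalized unsteerable state whose marginal on his side is $I/2$ and whose concurrence is $C/\sqrt{1-b^2}$. We may therefore assume that $\rho_B=I/2$.

We first choose bases adapted to the concurrence, following Verstraete's witness formula \cite{Vthesis}. In Eq.~\eqref{normal}, arrange by a local unitary that $\lambda_1$ belongs to the singlet. With the swap operator $V$ and $K=A^\dag B$, we then have
\begin{align}
C=-\Tr(\chi V)=-\Tr[\rho(K\otimes K^\dag)V].
\end{align}
Take a singular value decomposition $K=U_1DU_2^\dag$, where $D=\diag(d,1/d)$. The local unitary $U_1\otimes U_2$ relates $(K\otimes K^\dag)V$ to
\begin{align}
(D\otimes D)V={}&d^2\proj{00}+d^{-2}\proj{11}\nonumber\\
&+\ket{01}\bra{10}+\ket{10}\bra{01}.
\end{align}
Exchange Bob's two basis vectors and change the sign of one of them. In the resulting bases,
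\begin{align}
C=2z-d^2p_{01}-d^{-2}p_{10}\le s-\gamma, \label{Csg}
\end{align}
where $\gamma=2\sqrt{p_{01}p_{10}}$.

Put $x_0=2p_{10}$ and $x_1=2p_{01}$, so that $x_0x_1=\gamma^2$. As $\rho_B=I/2$, we have $2p_{00}=1-x_0$ and $2p_{11}=1-x_1$. Equation \eqref{L2} becomes
\begin{align}
\alpha^2s^2\le{}&(1-\beta)^2+4\beta^2\gamma^2\nonumber\\
&+2\beta(1-\beta)(x_0+x_1).
\end{align}
Positivity of $\rho$ gives $s^2\le(1-x_0)(1-x_1)$, that is, $x_0+x_1\le1+\gamma^2-s^2$. For $0<\beta<1$ we can use this to eliminate $x_0+x_1$. The result is $s^2\le G+H\gamma^2$, with
\begin{align}
G=\frac{1-\beta^2}{\alpha^2+2\beta(1-\beta)},\qquad H=\frac{2\beta\,G}{1-\beta}. \label{GH}
\end{align}

\begin{table}[b]
\caption{The four inequalities used for Theorem 2. The values of $\alpha$ and $\beta$ come from Eq.~\eqref{ab}. The entries $\bar G$ and $\bar H$ are upper bounds on $G$ and $H$ in Eq.~\eqref{GH}.}
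\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$e^\nu$&$\alpha$&$\beta$&$\bar G$&$\bar H$&range of $\gamma$\\ \hline
21&0.487987&0.981245&0.136&14.2&$[0,0.05]$\\
11&0.707615&0.951672&0.160&6.27&$[0.05,0.09]$\\
7&0.879577&0.912635&0.180&3.75&$[0.09,0.16]$\\
1&$4/3$&$2/3$&$1/4$&1&$[0.16,\infty)$
\end{tabular}
\end{ruledtabular}
\end{table}

We use the four values of $\nu$ in Table~\ref{tab}. In each row, $\bar G+\bar H\gamma^2-(\gamma+0.37)^2$ is a convex function of $\gamma$. In the first three rows it is negative at both ends of the stated range, and hence throughout it. In the last row it equals $0.1131-0.74\gamma$, which is negative for $\gamma\ge0.16$. Thus $s\le\gamma+0.37$ in all cases, and Eq.~\eqref{Csg} gives $C\le0.37$. \hfill$\square$

\subsection{General states of high purity}

Far less concurrence is needed when the purity is high. The coefficient of $C^2$ in Eq.~\eqref{old} can be tripled for all states, and it can be made to grow without bound as $C\to0$.

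\textit{Theorem 3.} An entangled two-qubit state is two-way steerable with projective measurements if
\begin{align}
C^2\max\{3,\ln(1/C)\}+P>1. \label{T3}
\end{align}

\textit{Proof of theorem 3.} The condition is symmetric in the parties, so it suffices to show that it fails for an unsteerable state. Theorem 2 gives $1-b^2\ge7C^2$, and Eq.~\eqref{MB} then gives $1-P\ge3C^2$. It remains to exclude $1-P<C^2L$ for $L:=\ln(1/C)>3$.

Let $1-\varepsilon$ be the largest eigenvalue of $\rho$. Write $\rho=(1-\varepsilon)\proj\psi+\varepsilon\rho_\perp$, with $\rho_\perp$ orthogonal to $\ket\psi$. From $P\le1-\varepsilon$ and $P\le(1-\varepsilon)^2+\varepsilon^2$ we get
\begin{align}
\varepsilon\le1-P,\qquad 2\varepsilon(1-\varepsilon)\le1-P. \label{eps}
\end{align}
Use Schmidt bases, $\ket\psi=\cos\theta\ket{00}+\sin\theta\ket{11}$ with $0\le\theta\le\pi/4$, and put $c=\sin2\theta$. Convexity of the concurrence gives $C\le c+\varepsilon$. The compression of $\ket{00}\bra{11}+\ket{11}\bra{00}$ to the orthogonal complement of $\ket\psi$ has eigenvalues $-c,0,0$. For $\varepsilon\le1/2$ we therefore have
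\begin{align}
&s\ge(1-2\varepsilon)c\ge C-(1+2C)\varepsilon,\nonumber\\
&1-t=2(p_{01}+p_{10})\le2\varepsilon. \label{st}
\end{align}

Now assume $1-P<C^2L$ and $L>3$. Then $C<0.05$, $CL<0.15$ and $\varepsilon<C^2L<0.0075$. By Eq.~\eqref{eps},
\begin{align}
2\varepsilon<C^2L(1+1.01\,C^2L)<1.01\,C^2L. \label{epsup}
\end{align}
Equation \eqref{st} then gives $s\ge C(1-0.56\,CL)>0$. The function $s^2\ln(2/s)$ increases on $(0,1]$, so Eqs.~\eqref{L1} and \eqref{st} imply
\begin{align}
2\varepsilon\ge C^2(1-1.12\,CL)(L+\ln2).
\end{align}
Comparing with the first inequality in Eq.~\eqref{epsup}, we find
\begin{align}
\ln2<1.12\,e^{-L}L(L+\ln2)+1.01\,e^{-2L}L^2.
\end{align}
The right side decreases for $L\ge3$ and is below $0.65$ at $L=3$. This is a contradiction. \hfill$\square$

\section{Unsteerability and concurrence for a family of X states}

We now examine how much room Theorems 2 and 3 leave. Consider the unnormalized states
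\begin{align}
X=\sum_{ij}p_{ij}\proj{ij}+z(\ket{00}\bra{11}+\ket{11}\bra{00}),
\end{align}
with $p_{ij}\ge0$ and $0\le z\le\sqrt{p_{00}p_{11}}$. After normalization, the concurrence is
\begin{align}
C=2\max\{0,z-\sqrt{p_{01}p_{10}}\}/\Tr X. \label{CX}
\end{align}
An effect $E$ of Alice leaves Bob with
\begin{align}
X_E=\begin{pmatrix}p_{00}E_{00}+p_{10}E_{11}&zE_{10}\\ zE_{01}&p_{01}E_{00}+p_{11}E_{11}\end{pmatrix}. \label{XE}
\end{align}

\textit{Property 1.} The state with
\begin{align}
(p_{00},p_{01},p_{10},p_{11},z)=\tfrac1{400}(555,293,9,111,211)
\end{align}
is unsteerable. It has
\begin{align}
\frac{C}{\sqrt{1-b^2}}=\frac{211-3\sqrt{293}}{\sqrt{564\cdot404}}>0.334. \label{ratio}
\end{align}
Bob's filter $(2\rho_B)^{-1/2}$ thus turns it into an unsteerable state with concurrence above $0.334$.

\textit{Proof of property 1.} The operator is positive because $211^2<555\cdot111$, and Eq.~\eqref{ratio} follows from Eq.~\eqref{CX}. Bob's marginal is $\diag(1.41,1.01)$. We split it into two ensembles,
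\begin{align}
(I+\vec n\cdot\vec\sigma)\frac{d^2n}{4\pi}\quad\text{and}\quad\proj\phi\frac{d\phi}{2\pi},
\end{align}
where $\vec n$ runs over the unit sphere and $\ket\phi=\sqrt{0.41}\,e^{i\phi}\ket0+0.1\ket1$ runs over a ring.

For a measurement with outcomes $\pm1$, it suffices to reproduce the difference of the two conditional operators by a response function with values in $[-1,1]$. Call a matrix \emph{reachable} if such a function produces it. The reachable matrices form a convex set, which is invariant under a change of sign and under rotations about the third axis. By Eq.~\eqref{XE}, we must show that
\begin{align}
Y(x,y)=\begin{pmatrix}1.365\,x&0.5275\,y\\0.5275\,y&0.455\,x\end{pmatrix}
\end{align}
is reachable for $x^2+y^2=1$ and $x,y\ge0$.

On the sphere, the response $\operatorname{sgn}(h+\vec n\cdot\vec v)$, with $|h|\le1$ and $|\vec v|=1$, produces $hI+\frac12(1-h^2)\vec v\cdot\vec\sigma$. Mixing it with the constant response $h$, the sphere produces every matrix $hI+\vec w\cdot\vec\sigma$ with
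\begin{align}
h^2+2|\vec w|\le1. \label{cap}
\end{align}
This part of the model is due to Bowles \textit{et al.} \cite{Bowles}.

For $5/13\le x\le1$, let the ring always answer $+1$, so that it contributes $\diag(0.41,0.01)$. Put $u=0.91(1-x)\in[0,0.56]$. The rest of $Y$ has
\begin{align}
&h=0.7-u,\qquad 2w_z=0.51-u,\qquad w_y=0,\nonumber\\
&4w_x^2=1.055^2(1-x^2)\le1.345\,u(1.82-u).
\end{align}
Since $(1-h^2)^2-4w_z^2=u(2.448-0.06u-2.8u^2+u^3)$, we get
\begin{align}
(1-h^2)^2-4|\vec w|^2\ge u^2(1.285-2.8u+u^2).
\end{align}
The last factor decreases on $[0,0.56]$ and is positive at $0.56$. Hence Eq.~\eqref{cap} holds.

Next consider $Y(1/5,1)$. Let the ring answer $+1$ for $|\phi|<2\pi/3$ and $-1$ otherwise. Its contribution has diagonal $(0.41,0.01)/3$ and off-diagonal entries $\sqrt{0.0123}/\pi>0.035$. The rest has $h=0.112$, $0<w_z<0.025$ and $0<w_x<0.4925$, so Eq.~\eqref{cap} holds again. By symmetry and convexity, $Y$ is reachable on the trapezoid with vertices $(\pm1/5,1)$ and $(\pm5/13,12/13)$. Its top and its two legs are tangent to the unit circle, so it contains the remaining arc $0\le x\le5/13$. \hfill$\square$

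For comparison, Ref.~\cite{SB2} reports a numerical steering boundary for the Werner state of visibility $0.7$ at Alice's filter $\diag(1,0.267)$. That state has $C/\sqrt{1-b^2}\approx0.345$, which lies between the proved bounds of Property 1 and Theorem 2.

The second model covers all POVMs. As in Barrett's model \cite{Barrett}, an outcome is first proposed and then accepted or rejected, and the rejected cases are redistributed. Song and Bae \cite{SB2} noted that measurements with very different tilts need different hidden states. We accordingly give equal weight to each scale of tilt.

\textit{Property 2.} For $0<k<\delta\le1/2$, the state with
\begin{align}
p_{00}&=1+4\delta,& p_{01}&=k^2\Big(2\ln\frac2k+\frac{2\pi}{\delta^2}\Big),\nonumber\\
p_{10}&=k^2,& p_{11}&=k^2\ln\frac2\delta,\qquad z=(1-\delta)k \label{P2}
\end{align}
is POVM-unsteerable.

\textit{Proof of property 2.} Positivity follows from $\ln(2/\delta)>1$. Every POVM can be refined to one with rank-one effects, so we may assume $|E_{10}|^2=E_{00}E_{11}$.

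We use the unnormalized hidden states $\zeta\ket0+\ket1$ with $\zeta=re^{i\phi}$. For a measure on these states, the zeroth, first and second moments $\int1$, $\int\zeta$ and $\int|\zeta|^2$ are the $11$, $01$ and $00$ entries of the resulting operator. Take two separate sets of hidden states:
\begin{align}
&\text{an annulus }\delta k\le r\le2\delta\text{ with measure }dr\,d\phi/(\pi r),\nonumber\\
&\text{a ring }r=\delta/2\text{ with measure }d\phi/\delta.
\end{align}
Together they sum to $\diag(g_0,g_1)$, where
\begin{align}
g_0\le4\delta^2+\frac{\pi\delta}2\le4\delta,\qquad g_1=2\ln\frac2k+\frac{2\pi}\delta. \label{g}
\end{align}
For $k\le d\le\delta$, the region $\Omega_d=\{\delta d\le r\le2d\cos\phi\}$ lies in the annulus. Its zeroth moment is at most $\ln(2/\delta)$, and its second moment is at most $d^2$. Its first moment is real and at least
\begin{align}
\frac1\pi\int_{-\pi/2}^{\pi/2}(2d\cos\phi-\delta d)\cos\phi\,d\phi\ge(1-\delta)d. \label{M1}
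\end{align}
The half ring $|\phi|\le\pi/2$ has zeroth, first and second moments $\pi/\delta$, $1$ and $\pi\delta/4$.

Fix a POVM. If an effect has $E_{00}\le\delta^2E_{11}$, put $d=\max\{k,|E_{10}|/E_{11}\}$. Give the outcome $E$ a constant probability on $\Omega_d$ rotated by $\arg E_{10}$, chosen so that the first moment is $(1-\delta)E_{10}$. By Eq.~\eqref{M1}, this probability is at most $E_{11}$. If instead $E_{00}>\delta^2E_{11}$, then $|E_{10}|\le E_{00}/\delta$. In that case, give $E$ the probability $(1-\delta)|E_{10}|$ on the half ring centered at $\arg E_{10}$. The probabilities at each hidden state sum to at most one, because $\sum_EE_{11}=1$ and $\sum_E|E_{10}|\le\frac12\sum_E\Tr E=1$.

In both cases, the operator assigned to $E$ has the same off-diagonal entries as
\begin{align}
Z_E=\begin{pmatrix}E_{00}+k^2E_{11}&(1-\delta)E_{10}\\(1-\delta)E_{01}&\frac{\pi}{\delta^2}E_{00}+E_{11}\ln\frac2\delta\end{pmatrix},
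\end{align}
and its diagonal entries are no larger. Add the hidden states $\ket0$ and $\ket1$ with weights $1+k^2$ and $\pi/\delta^2+\ln(2/\delta)$. They sum to $\sum_EZ_E$ for every POVM. They therefore suffice to raise each assigned operator to exactly $Z_E$, and the part of the ensemble that is then still unassigned sums to $\diag(g_0,g_1)$. On that part, output $E$ with probability $E_{00}$.

The model produces $Z_E+E_{00}\diag(g_0,g_1)$, which has the form of Eq.~\eqref{XE}. After Bob's filter $\diag(1,k)$, the parameters $p_{10}$, $p_{11}$ and $z$ are those of Eq.~\eqref{P2}. By Eq.~\eqref{g} and $\delta\le1/2$, the parameters $p_{00}$ and $p_{01}$ are at most their stated values. Adding multiples of the product states $\proj{00}$ and $\proj{01}$ completes the proof. \hfill$\square$

This model matches Theorem 3. Let $M_1(C)$ be the infimum of $1-P$ over states of concurrence $C$ that are unsteerable in at least one direction. Let $M_2(C)$ be the infimum over those that are unsteerable in both directions.

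\textit{Theorem 4.} As $C\to0$,
\begin{align}
M_j(C)=[j+o(1)]\,C^2\ln(1/C),\qquad j=1,2.
\end{align}
The same holds if unsteerability is required for all POVMs.

\textit{Proof of theorem 4.} It suffices to prove the upper bounds for POVMs and the lower bounds for projective measurements. Again put $L=\ln(1/C)$.

Fix $\delta$ and let $k\to0$ in Property 2. Then $\Tr X\to1+4\delta$, and Eq.~\eqref{CX} gives $C\sim2(1-\delta)k/(1+4\delta)$. By continuity in $k$, every sufficiently small $C$ occurs. Since $P\ge(p_{00}/\Tr X)^2$,
\begin{align}
1-P&\le\frac{2(p_{01}+p_{10}+p_{11})}{\Tr X}\nonumber\\
&=\Big[\frac{1+4\delta}{(1-\delta)^2}+o(1)\Big]C^2L. \label{up}
\end{align}
Now raise $p_{10}$ to $p_{01}$ by adding a multiple of $\proj{10}$. The new state is POVM-unsteerable and symmetric under exchange of the parties, so it is POVM-unsteerable in both directions. The asymptotic form of $C$ is unchanged, and the leading coefficient in Eq.~\eqref{up} doubles. Letting $\delta\to0$ proves both upper bounds.

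Theorem 3 gives $M_1(C)\ge C^2L$. For $M_2$, let $\rho$ be unsteerable in both directions. We may assume $1-P\le2C^2L$. In the notation and bases of the proof of Theorem 3, Eqs.~\eqref{eps} and \eqref{st} give
\begin{align}
p_{01}+p_{10}\le\varepsilon\le2C^2L,\qquad 2z\ge[1-o(1)]C.
\end{align}
Equation \eqref{L1} implies $s^2\ln2\le2\varepsilon$. Hence $c^2=O(\varepsilon)$ and $p_{11}\le c^2/2+\varepsilon=O(C^2L)$.

Choose $e^\nu=1/(CL)$. By Eq.~\eqref{ab},
\begin{align}
\alpha&\sim4\nu e^{-\nu}\sim4CL^2,\nonumber\\
1-\beta&\sim4\nu e^{-2\nu}\sim4C^2L^3.
\end{align}
The left side of Eq.~\eqref{L2} is then at least $[4-o(1)]C^4L^4$. The first factor on its right side is at most $[4+o(1)]C^2L^3$, and the second is at most $2p_{01}+O(C^4L^4)$. Therefore $2p_{01}\ge[1-o(1)]C^2L$. Exchanging the parties gives the same bound for $2p_{10}$. Thus $\varepsilon\ge[1-o(1)]C^2L$, and Eq.~\eqref{eps} yields $1-P\ge[2-o(1)]C^2L$. \hfill$\square$

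\section{Conclusion}

We have bounded the concurrence and purity of two-qubit states that admit LHS models. For three measurements the bounds are exact. The largest concurrence is $1/\sqrt3$, and amplitude-damped states have the largest purity at each concurrence. For arbitrary projective measurements, the concurrence that guarantees steering drops from $2/3$ to at most $0.37$, and the criterion $C^2+P>1$ improves to $C^2\max\{3,\ln(1/C)\}+P>1$. The logarithm and its coefficient are optimal as $C\to0$, even for POVMs. In that limit, preventing steering in both directions takes twice as much mixedness as preventing it in one.

We have not determined the exact largest concurrence of an unsteerable state. It lies between $0.334$ and $0.37$ for projective measurements. The upper bound also holds for POVMs, where the Werner state gives the lower bound $1/4$ \cite{ZC,Renner}.

\end{document}
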